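\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dg}{\operatorname{d}_g}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Critical radii of eigenfunction embeddings]{A short proof of the universal limit for critical radii of eigenfunction embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Yao and Adler proved that the critical radius of the eigenfunction embedding of a compact Riemannian manifold converges to a positive constant determined by the dimension. We give a short proof of their theorem by comparing the rescaled embedding with a single flat model. The argument needs no remainder estimate for the spectral projection kernel or its derivatives: the leading term of the heat kernel is enough. Their results on principal curvatures and on suprema of random waves are also recovered, the latter at all levels.
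\end{abstract}

\maketitle

\section{Introduction}

Random combinations of Laplace eigenfunctions have served as a model for high energy quantum states since the work of Berry \cite{Berry}. When the coefficient vector is uniform on a sphere, the wave takes a large value exactly when that vector lies near a certain embedded copy of the manifold. The distribution of the supremum is thus the volume of a tube, and the \emph{critical radius} of the embedding determines the levels at which the tube formula computes it exactly.

Throughout, $(M,g)$ is a smooth, compact, connected Riemannian manifold without boundary, of dimension $d\geq1$ and volume one, with geodesic distance $\dg$. Fix a real orthonormal basis $\{\varphi_n\}$ of $L^2(M)$ with
$$
\Delta_g\varphi_n=-\lambda_n^2\varphi_n,\qquad 0=\lambda_1<\lambda_2\leq\lambda_3\leq\cdots.
$$
Write $\mathcal E_\lambda$ for the span of the $\varphi_n$ with $\lambda_n\le\lambda$, write $k_\lambda$ for its dimension, and put
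$$
K_\lambda(x,y):=\sum_{\lambda_n\leq\lambda}\varphi_n(x)\varphi_n(y).
$$
The random wave of the \emph{spherical ensemble} is $\Phi_\lambda:=\sum_{n\le k_\lambda}a_n\varphi_n$, with $a=(a_n)$ uniformly distributed on $S^{k_\lambda-1}$.

The tube method goes back to Hotelling \cite{Hot} and Weyl \cite{Weyl}. Lower bounds for the critical radius that persist as the ambient dimension grows were found by Sun \cite{Sun} for Kodaira embeddings, and in \cite{FA,FXA} for spherical harmonics. Feng, Yao and Adler \cite{FYA} then identified the limit of the critical radius for every $(M,g)$. The purpose of this paper is to simplify the proof of their theorem.

Section \ref{sec:main} states the results and compares the two proofs. Section \ref{sec:weyl} derives the weak form of the local Weyl law that we use. Section \ref{sec:local} treats pairs of points at distance $O(1/\lambda)$, and Section \ref{sec:crit} deduces the limit of the critical radius. Excursion probabilities are the subject of Section \ref{sec:tail}.

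\section{Main results}\label{sec:main}

\subsection{A deterministic embedding}
The object of study is the map
$$
i_\lambda:M\to S^{k_\lambda-1}\subset\R^{k_\lambda},\qquad
i_\lambda(x):=\frac{(\varphi_1(x),\dots,\varphi_{k_\lambda}(x))}{\sqrt{K_\lambda(x,x)}}.
$$
It is known to be an embedding for large $\lambda$ (see the references in \cite{FYA}); this will also come out of the proof below.

\subsection{Critical radius}
The critical radius, or reach, $r_\lambda$ of $i_\lambda(M)$ is the supremum of those $r$ for which every point of $\R^{k_\lambda}$ within distance $r$ of $i_\lambda(M)$ has a unique nearest point in $i_\lambda(M)$. When $i_\lambda$ is an embedding, Federer's formula \cite[Theorem 4.18]{Fed} reads
\begin{equation}\label{federer}
\frac1{r_\lambda}=\sup_{x\neq y}h_\lambda(x,y),\qquad
h_\lambda(x,y):=\frac{2\dist\big(i_\lambda(x)-i_\lambda(y),\,di_\lambda(T_yM)\big)}{\|i_\lambda(x)-i_\lambda(y)\|^2}.
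\end{equation}
Here $di_\lambda(T_yM)$ is a linear subspace of $\R^{k_\lambda}$, so the distance in the numerator is the length of the normal component of the chord.

\subsection{Main results}
Let $\omega_d$ be the volume of the unit ball of $\R^d$, let $c_d:=\omega_d/(2\pi)^d$, and set
\begin{equation}\label{defB}
B(u):=\frac1{\omega_d}\int_{|\xi|\leq1}\cos(u\xi_1)\,d\xi
=\Gamma\Big(\frac d2+1\Big)\Big(\frac2u\Big)^{d/2}J_{d/2}(u).
\end{equation}
The integral shows that $B(0)=1$, that $B(u)<1$ for $u>0$, and, by the Riemann--Lebesgue lemma, that $B(u)\to0$ and $B'(u)\to0$ as $u\to\infty$. We put $B(\infty):=0$.

The first result describes the embedding below the scale $1/\lambda$. With $\varepsilon_\lambda=1/\log\lambda$ it gives \cite[Theorem 2.1]{FYA}.

\begin{thm}\label{thm:local}
If $0<\varepsilon_\lambda\to0$, then $h_\lambda(x,y)\to\sqrt{3(d+2)/(d+4)}$ uniformly over $0<\dg(x,y)\leq\varepsilon_\lambda/\lambda$. The largest absolute principal curvature of $i_\lambda(M)$ at $i_\lambda(y)$ has the same limit, uniformly in $y$.
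\end{thm}

The main theorem is \cite[Theorem 2.2]{FYA}.

\begin{thm}[Feng--Yao--Adler]\label{thm:main}
The critical radius of $i_\lambda(M)\subset\R^{k_\lambda}$ satisfies
\begin{equation}\label{limit}
\lim_{\lambda\to\infty}r_\lambda=\inf_{u\geq0}\frac{1-B(u)}{\sqrt{2-2B(u)-(d+2)B'(u)^2}}\ >\ 0,
\end{equation}
where the quotient is extended to $u=0$ by continuity.
\end{thm}

Substituting \eqref{defB} and using $(d+2)\Gamma(\frac d2+1)=2\Gamma(\frac d2+2)$ turns \eqref{limit} into the formula printed in \cite{FYA}.

The difficulty is that $h_\lambda$ has the form $0/0$ on the diagonal, where small errors in the kernel could have a large effect. In \cite{FYA} this is handled quantitatively. The proof there uses H\"ormander's sharp remainder \cite{H} and its analogues for derivatives, makes a separate Taylor analysis below the scale $(\lambda\log\lambda)^{-1}$, and combines estimates from four ranges of $\dg(x,y)$.

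Two observations make all of this unnecessary. First, the singularity can be cancelled exactly, before any limit is taken. In terms of divided differences, $h_\lambda$ is a continuous function of the Gram matrix of $d+2$ vectors, even on the diagonal. Convergence without a rate is therefore enough when $\lambda\dg(x,y)$ is bounded. Second, when $\lambda\dg(x,y)\to\infty$ only an upper bound on $h_\lambda$ is needed, and for that the tangent space can be ignored.

The first observation borrows a device used for Kac--Rice densities, where divided differences remove a similar singularity; see Cuzick \cite{Cu} and Ancona and Letendre \cite{AL}. Computing critical radii from the covariance kernel is standard \cite{JJ,FA,FYA}, as is rescaling random waves to a translation invariant limit \cite{NS}.

The last result is proved in \cite[Theorem 2.3]{FYA} by the tube formula, for $\theta$ below a uniform lower bound on the critical radius in the sphere. A covering argument removes this restriction.

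\begin{thm}\label{thm:tail}
For every $0<\theta<\pi/2$,
$$
\lim_{\lambda\to\infty}\frac1{\lambda^d}\log\mathbb P\bigg\{\sup_{x\in M}\frac{\Phi_\lambda(x)}{\sqrt{K_\lambda(x,x)}}>\cos\theta\bigg\}
=\frac{\log\sin\theta}{(4\pi)^{d/2}\,\Gamma(d/2+1)}.
$$
\end{thm}

\section{A local Weyl law}\label{sec:weyl}

The two lemmas of this section are not new. They are weak consequences of the estimates that \cite{FYA} quotes from the literature, and a reader who grants those estimates may skip the proofs. We include them to show that two classical facts suffice.

The first fact is the leading term of the heat kernel $p_t(x,y)=\sum_ne^{-t\lambda_n^2}\varphi_n(x)\varphi_n(y)$: as $t\downarrow0$,
\begin{equation}\label{heat}
(4\pi t)^{d/2}p_t(x,y)=e^{-\dg(x,y)^2/4t}+o(1)\quad\text{uniformly on }M\times M.
\end{equation}
See \cite{MP} or \cite[Theorem 2.30]{BGV}. (There the Gaussian carries a continuous amplitude equal to $1$ on the diagonal, and replacing it by $1$ costs $o(1)$.)

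The second is the continuity theorem for Laplace transforms \cite[\S XIII.1, Theorem 2a]{Fel}. If $\mu_j$ and $\mu$ are positive measures on $[0,\infty)$ with $\int e^{-ts}d\mu_j(s)\to\int e^{-ts}d\mu(s)<\infty$ for all $t>0$, and $\mu(\{1\})=0$, then $\mu_j([0,1])\to\mu([0,1])$.

\begin{lem}\label{lem:weyl}
Uniformly on $M\times M$, we have $\lambda^{-d}K_\lambda(x,y)=c_dB(\lambda\dg(x,y))+o(1)$. Consequently $k_\lambda\sim c_d\lambda^d$ and, uniformly,
\begin{equation}\label{corr}
\langle i_\lambda(x),i_\lambda(y)\rangle=B(\lambda\dg(x,y))+o(1).
\end{equation}
\end{lem}

\begin{proof}
We use Karamata's Tauberian argument and polarize. Since $B$ is continuous on the compact interval $[0,\infty]$, it suffices to consider sequences $\lambda\to\infty$, $x=x_\lambda$, $y=y_\lambda$ with $\lambda\dg(x,y)\to u\in[0,\infty]$. Define the positive measures
$$
\mu_\lambda^\pm:=\lambda^{-d}\sum_n\big(\varphi_n(x)\pm\varphi_n(y)\big)^2\,\delta_{\lambda_n^2/\lambda^2}.
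$$
By \eqref{heat} at time $t/\lambda^2$,
$$
\int e^{-ts}d\mu^\pm_\lambda(s)\to\frac{2(1\pm e^{-u^2/4t})}{(4\pi t)^{d/2}}
=\frac2{(2\pi)^d}\int_{\R^d}e^{-t|\xi|^2}\big(1\pm\cos(u\xi_1)\big)\,d\xi,
$$
where the terms following $\pm$ are read as $0$ if $u=\infty$. The right side is the Laplace transform of a positive measure without atoms in the variable $s=|\xi|^2$. Hence $\mu_\lambda^\pm([0,1])\to2c_d(1\pm B(u))$, and subtracting gives $\lambda^{-d}K_\lambda(x,y)\to c_dB(u)$. The other two claims follow by integrating over the diagonal and by normalizing.
\end{proof}

Given $y\in M$ and an orthonormal basis $e_1,\dots,e_d$ identifying $T_yM$ with $\R^d$, define the rescaled map
\begin{equation}\label{rescale}
f_\lambda(v):=i_\lambda\big(\exp_y(v/\lambda)\big),\qquad v\in\R^d.
\end{equation}
The point and the basis may depend on $\lambda$ in any way.

\begin{lem}\label{lem:smooth}
For large $\lambda$ and $|v|\le\lambda$ we have $\|\partial^\alpha f_\lambda(v)\|\leq C_\alpha$, with $C_\alpha$ depending only on $(M,g)$ and the multi-index $\alpha$. Moreover,
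$$
G_\lambda(v,w):=\langle f_\lambda(v),f_\lambda(w)\rangle\to B(|v-w|)
$$
together with all derivatives, uniformly on compact subsets of $\R^d\times\R^d$.
\end{lem}

\begin{proof}
Bernstein's inequality states that
\begin{equation}\label{bernstein}
\|\varphi\|_{C^m}\leq C_m\lambda^{m+d/2}\|\varphi\|_{L^2},\qquad\varphi\in\mathcal E_\lambda,\ \lambda\ge1.
\end{equation}
To recall why, fix $s>m+d/2$. Splitting the Fourier inversion integral at $|\xi|=\lambda$ in local charts and applying Cauchy--Schwarz gives $\|\varphi\|_{C^m}\leq C\lambda^{m+d/2}(\|\varphi\|_{L^2}+\lambda^{-s}\|\varphi\|_{H^s})$. On $\mathcal E_\lambda$ we have $\|\varphi\|_{H^s}\le C\|(1-\Delta_g)^{s/2}\varphi\|_{L^2}\leq C'\lambda^s\|\varphi\|_{L^2}$.

Let $F_\lambda(v):=\lambda^{-d/2}\big(\varphi_n(\exp_y(v/\lambda))\big)_{n\le k_\lambda}$. Applying \eqref{bernstein} to $\sum a_n\varphi_n$ and taking the supremum over unit vectors $a$ shows that each $\|\partial^\alpha F_\lambda\|$ is uniformly bounded on $|v|\leq\lambda$. By Lemma \ref{lem:weyl}, $\|F_\lambda\|^2\to c_d>0$ uniformly, so the derivatives of $f_\lambda=F_\lambda/\|F_\lambda\|$ are uniformly bounded too, and hence so are those of $G_\lambda$.

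Finally, $\lambda\dg(\exp_y(v/\lambda),\exp_y(w/\lambda))\to|v-w|$, because $g_{jl}(z)=\delta_{jl}+O(|z|^2)$ in normal coordinates, uniformly in $y$. Thus \eqref{corr} gives pointwise convergence of $G_\lambda$, and the Arzel\`a--Ascoli theorem gives the rest.
\end{proof}

\section{Local geometry of the embedding}\label{sec:local}

\subsection{Cancelling the singularity}
Let $f$ be a smooth map from $\R^d$ to a real Hilbert space, and let $T$ be the span of the vectors $\tau_j:=\partial_jf(0)$. For $u\geq0$, define the divided differences
$$
p:=\int_0^1\partial_1f(tue_1)\,dt,\qquad q:=2\int_0^1(1-t)\,\partial_1^2f(tue_1)\,dt.
$$
When $p\neq0$, set $H(f,u):=\dist(q,T)/\|p\|^2$. Taylor's formula gives
$$
f(ue_1)-f(0)=up=u\tau_1+\tfrac12u^2q.
$$
Since $\tau_1\in T$, it follows that
\begin{equation}\label{cancel}
H(f,u)=\frac{2\dist\big(f(ue_1)-f(0),\,T\big)}{\|f(ue_1)-f(0)\|^2}\qquad\text{for }u>0.
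\end{equation}
If the $\tau_j$ are linearly independent and $(\gamma^{jl})$ is the inverse of $(\langle\tau_j,\tau_l\rangle)$, then
\begin{equation}\label{gram}
\dist(q,T)^2=\|q\|^2-\sum_{j,l}\gamma^{jl}\langle q,\tau_j\rangle\langle q,\tau_l\rangle.
\end{equation}
So $H(f,u)$ is a continuous function of the Gram matrix of $(p,q,\tau_1,\dots,\tau_d)$, on the open set where $p\neq0$ and the $\tau_j$ are independent.

\subsection{The flat model}
Consider the complex-valued $L^2$ functions on the unit ball of $\R^d$, with the real inner product $\omega_d^{-1}\operatorname{Re}\int\phi\overline\psi\,d\xi$. The smooth map
$$
f_\infty(v):=e^{\ii v\cdot\xi}\qquad\text{satisfies}\qquad\langle f_\infty(v),f_\infty(w)\rangle=B(|v-w|).
$$
The averages of $\xi_1^2$ and $\xi_1^4$ over the ball are $\frac1{d+2}$ and $\frac3{(d+2)(d+4)}$. In particular, the vectors $\tau_j=\ii\xi_j$ are orthogonal, with squared norm $\frac1{d+2}$. We compute $h(u):=H(f_\infty,u)$.

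For $u>0$, the chord $up=e^{\ii u\xi_1}-1$ has squared norm $2-2B(u)>0$. Its inner product with $\tau_j$ is $-B'(u)$ for $j=1$ and $0$ otherwise. By \eqref{cancel},
\begin{equation}\label{model}
h(u)=\frac{\sqrt{2-2B(u)-(d+2)B'(u)^2}}{1-B(u)}.
\end{equation}
For $u=0$ we have $p=\ii\xi_1\ne0$, while $q=-\xi_1^2$ is real and hence orthogonal to $T$. Therefore
\begin{equation}\label{hzero}
h(0)=\frac{\|\xi_1^2\|}{\|\xi_1\|^2}=\sqrt{\frac{3(d+2)}{d+4}}.
\end{equation}
As $p$ never vanishes, $h$ is continuous on $[0,\infty)$. Also $h(u)\to\sqrt2$ as $u\to\infty$, so
\begin{equation}\label{hstar}
\sqrt2\ \leq\ h^*:=\sup_{u\geq0}h(u)\ <\ \infty.
\end{equation}

\begin{prop}\label{prop:near}
Let $\lambda\to\infty$ along a sequence, and let $x_\lambda\neq y_\lambda$ satisfy $u_\lambda:=\lambda\dg(x_\lambda,y_\lambda)\to u\in[0,\infty)$. Then eventually $i_\lambda(x_\lambda)\neq i_\lambda(y_\lambda)$ and $di_\lambda$ is injective at $y_\lambda$, and
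$$
h_\lambda(x_\lambda,y_\lambda)\to h(u).
$$
\end{prop}

\begin{proof}
In \eqref{rescale} take $y=y_\lambda$, with $e_1$ pointing along a minimizing geodesic to $x_\lambda$. Then $f_\lambda(0)=i_\lambda(y_\lambda)$ and $f_\lambda(u_\lambda e_1)=i_\lambda(x_\lambda)$. Each entry of the Gram matrix of $(p,q,\tau_1,\dots,\tau_d)$ for $(f_\lambda,u_\lambda)$ is a value or an average of a derivative of $G_\lambda$. For instance,
$$
\langle p,q\rangle=2\int_0^1\!\!\int_0^1(1-t)\,\big(\partial_{v_1}\partial_{w_1}^2G_\lambda\big)(su_\lambda e_1,tu_\lambda e_1)\,ds\,dt.
$$
By Lemma \ref{lem:smooth}, this matrix converges to the Gram matrix for $(f_\infty,u)$. In the limit $p\neq0$ and the $\tau_j$ are independent. The same therefore holds for large $\lambda$, which is the first assertion. By \eqref{cancel} and \eqref{gram}, $h_\lambda(x_\lambda,y_\lambda)=H(f_\lambda,u_\lambda)\to H(f_\infty,u)$.
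\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
Proposition \ref{prop:near}, with $u=0$, applies to every sequence of pairs with $0<\dg(x_\lambda,y_\lambda)\le\varepsilon_\lambda/\lambda$. So $i_\lambda$ is an immersion for large $\lambda$, and the first claim follows from \eqref{hzero}. Now fix a large $\lambda$ and let $u\downarrow0$. Then
$$
h_\lambda\big(\exp_y(ue_1/\lambda),y\big)\to H(f_\lambda,0)=\frac{\dist(\partial_1^2f_\lambda(0),T)}{\|\partial_1f_\lambda(0)\|^2}=\|\mathrm{II}(X,X)\|,
$$
where $\mathrm{II}$ is the second fundamental form and $X=\tau_1/\|\tau_1\|$. By the first claim, $\|\mathrm{II}(X,X)\|\to h(0)$ as $\lambda\to\infty$, uniformly over all unit tangent vectors $X$. The largest absolute principal curvature at a point is the maximum of $\|\mathrm{II}(X,X)\|$ there. \qed

\section{Critical radius}\label{sec:crit}

\subsection{Distant points}
Suppose that $\lambda\dg(x_\lambda,y_\lambda)\to\infty$. Then \eqref{corr} gives $\|i_\lambda(x_\lambda)-i_\lambda(y_\lambda)\|^2\to2$. The distance from a vector to a linear subspace is at most its length, so
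\begin{equation}\label{far}
h_\lambda(x_\lambda,y_\lambda)\leq\frac2{\|i_\lambda(x_\lambda)-i_\lambda(y_\lambda)\|}\to\sqrt2\leq h^*.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
Take any sequence $\lambda\to\infty$ and any pairs $x_\lambda\neq y_\lambda$. Along a subsequence, $\lambda\dg(x_\lambda,y_\lambda)$ converges in $[0,\infty]$. Apply Proposition \ref{prop:near} if the limit is finite and \eqref{far} if it is infinite. In both cases, along this subsequence, eventually $i_\lambda(x_\lambda)\neq i_\lambda(y_\lambda)$, and $\limsup h_\lambda(x_\lambda,y_\lambda)\le h^*$.

Since the sequences were arbitrary, $i_\lambda$ is injective for large $\lambda$. It is also an immersion by Proposition \ref{prop:near}, hence an embedding, and \eqref{federer} gives
$$
\limsup_{\lambda\to\infty}\frac1{r_\lambda}\leq h^*.
$$
Conversely, fix $u>0$ and choose pairs at distance $u/\lambda$. Proposition \ref{prop:near} gives $\liminf 1/r_\lambda\geq h(u)$. Taking the supremum over $u$, we obtain $r_\lambda\to1/h^*$. This number is the infimum in \eqref{limit} by \eqref{model}, and it is positive by \eqref{hstar}. \qed

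\section{The excursion probability}\label{sec:tail}

We prove Theorem \ref{thm:tail} by the covering argument familiar from sup norm estimates for random waves; compare \cite{BL}. A cap of angular radius $\theta\in(0,\pi/2)$ in $S^{k-1}$ has probability
$$
\sigma_k(\theta)=\int_0^\theta\sin^{k-2}t\,dt\Big/\int_0^\pi\sin^{k-2}t\,dt.
$$
Since $L^m$ norms tend to the supremum norm as $m\to\infty$, we have $k^{-1}\log\sigma_k(\theta)\to\log\sin\theta$.

Because $\Phi_\lambda(x)/\sqrt{K_\lambda(x,x)}=\langle a,i_\lambda(x)\rangle$, the event $E_\lambda$ in the theorem is the union of the caps of radius $\theta$ centered on $i_\lambda(M)$. Fix $0<\varepsilon<\pi/2-\theta$. Lemma \ref{lem:smooth} gives $\|di_\lambda\|\leq C\lambda$, and $M$ is covered by at most $C_\varepsilon\lambda^d$ geodesic balls of radius $\varepsilon/(C\lambda)$. The caps of radius $\theta+\varepsilon$ about the images of their centers cover $E_\lambda$. Hence
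$$
\sigma_{k_\lambda}(\theta)\ \leq\ \mathbb P(E_\lambda)\ \leq\ C_\varepsilon\lambda^d\,\sigma_{k_\lambda}(\theta+\varepsilon).
$$
Take logarithms, divide by $\lambda^d$, and let $\lambda\to\infty$ and then $\varepsilon\downarrow0$. The theorem follows, since $k_\lambda/\lambda^d\to c_d=(4\pi)^{-d/2}/\Gamma(d/2+1)$. \qed

\end{document}
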